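\documentclass{amsart}
\usepackage{amssymb,tikz}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sR}{\mathrm{sR}}
\newcommand{\el}{\mathfrak{el}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\emp}{\varnothing}
\newcommand{\lproj}{\text{-}\mathrm{proj}}
\newcommand{\rproj}{\mathrm{proj}\text{-}}
\newcommand{\Cp}{{\cap}}
\newcommand{\Cu}{{\cup}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}

\title[Plane trees and electrical Fock spaces]{Plane trees and the categorification of electrical Fock spaces}
\author{Claude}
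\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nehme and Stroppel proved that the cyclotomic quotients of the electric KLR
category categorify the higher level Fock spaces of the quantum electrical
algebra, as well as their duals. We give a short proof that works directly with
the defining relations, over any field. A straightening lemma for a single cap
bounds the standard modules from above. The matching lower bound comes from one
explicit module on which every generator acts by $0$ or $\pm1$. Its relations hold
because of an exchange property of plane trees. The proof needs neither a basis
theorem nor a comparison with the affine VW supercategory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Background}
The KLR algebras of \cite{KL,Ro} categorify half of a quantum group, and in type
$A_\infty$ their level one cyclotomic quotients categorify Fock space. There is a
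parallel picture for the periplectic Lie superalgebras. Their translation functors
satisfy the Temperley--Lieb relations at loop value zero \cite{BDE}. Coulembier and
Ehrig showed that the corresponding functors on the periplectic Deligne category
categorify a representation on the span of all partitions \cite{CE3}, and Nehme
presented that category by diagrams with labelled strands \cite{Ne}.

Nehme and Stroppel \cite{NS} introduced a graded monoidal supercategory $\sR$, the
electric KLR category, and a quantum version $\el_q$ of the electrical Lie algebra
of \cite{LP}. Their principal result \cite[\S7.4]{NS} is that, for a generic charge,
the cyclotomic quotient $\sR^\ell$ categorifies the Fock space of level $\ell$.

Their proof rests on a basis of $\sR^\ell$ indexed by pairs of up-down-tableaux.
Spanning is shown by an induction with a case analysis for each generator. For
linear independence, $\sR^\ell$ is identified with an idempotent form of a
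cyclotomic quotient of the affine VW supercategory. This requires a spectral
analysis of the dots in that category, a verification of all the relations there,
and a dimension count. At level one the basis goes back to \cite{Ne}, where it also
comes with a comparison to the super Brauer category. Rewriting methods have since
given a combinatorial basis theorem for the affine VW supercategory itself \cite{BS}.

\subsection*{Goal of the paper}
We prove the categorification theorem, for all levels and for both left and right
modules, without a basis and without an auxiliary category. We take only definitions
from \cite{NS}. The other theorems of that paper, such as the comparison with the VW
supercategory, are neither used nor reproved.

\subsection*{Standard modules}
The proof goes through a branching rule for the standard modules $\Delta_\lambda$.

\begin{mainthm}[see Theorem~\ref{branching}]
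Adding a strand labelled $k$ turns $\Delta_\lambda$ into an extension of at most two
shifted standard modules. They are obtained by adding a box of content $k$ to
$\lambda$ and by removing a box of content $k-1$.
\end{mainthm}

It is easy to get this sequence without exactness on the left. That weaker statement
bounds $\dim\Hom(W,\emp)$ by the number of closed up-down-tableaux with residue
sequence $W$. If this one bound is sharp, then all the sequences are exact. The number
in question is $0$ or $1$, and it is $1$ exactly when certain plane graphs are trees.
So we put a line at each such $W$ and let the generators act by signs. The only
relation that is not local is the interchange law. It holds because three disjoint
arcs joining two discs meet them in opposite cyclic orders.

\subsection*{Categorification result}
Passing to Grothendieck groups gives the theorem of Nehme and Stroppel.

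\begin{mainthm}[see Theorems~\ref{main} and~\ref{maindual}]
Over any field, for any level $\ell$ and any generic charge, the projective left
$\sR^\ell$-modules categorify the Fock space of level $\ell$, and the projective right
modules categorify its dual. Standard modules correspond to standard basis vectors,
and the action of $\sR$ induces the action of the quantum electrical algebra.
\end{mainthm}

Several ingredients have precedents. At level one and in characteristic zero, ungraded
branching rules and multiplicity one results were proved in \cite{CE2}. The vanishing
of the dots is shown in \cite{NS}, and our induction uses the same fact about addable
boxes. The passage between trees and orientations is a form of Temperley's bijection
\cite{KPW}. The three ``turns'' of Section~\ref{sec:comb} are modelled on the bypass
triangles in Honda's contact category, where morphisms are also detected by a
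connectivity condition, see \cite{HT,Ma}. The appendix adapts an idempotent
calculation from \cite{KL}. No result of these papers is assumed.

\subsection*{Some preliminaries and notation}
Fix a field $\Bbbk$, a sign $\epsilon=\pm1$ and charges $\delta_1,\dots,\delta_\ell$.
The charges are \emph{generic}, meaning that the set of \emph{letters}
$I=\bigsqcup_m(\delta_m+\Z)$ is a disjoint union of $\ell$ copies of $\Z$. Two letters
$i,j$ are \emph{distant} if $j\notin\{i-1,i,i+1\}$. Put
\[
b_{ij}=\begin{cases}-2&\text{if } j\in\{i,i+1\},\\ 0&\text{if } j-i\notin\Z,\\
4\sgn(j-i)(-1)^{j-i}&\text{otherwise.}\end{cases}
\]
Then $b_{ij}=-b_{ji}$ for distant letters. Words in $I$ are denoted $W,X,Y,Z$, and
$|W|$ is the length. For $W=k_1\cdots k_n$ we set $W^*=(k_n+1)\cdots(k_1+1)$. A
\emph{swap} exchanges two neighbouring distant letters. Grading shifts are given by
$V\langle d\rangle_{n+d}=V_n$.

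\section{Combinatorics of up-down-tableaux}\label{sec:comb}
The aim of this section is the exchange property in Proposition~\ref{exchange}.

\subsection{Walks and particles}
Let $\lambda=(\lambda^1,\dots,\lambda^\ell)$ be a multipartition. The box in row $r$ and
column $c$ of $\lambda^m$ has \emph{content} $\delta_m+c-r$. There is at most one addable
and at most one removable box of each content. We write $\lambda\xrightarrow{k}\mu$ if
$\mu=\lambda\oplus\square$ for a box of content $k$, or $\mu=\lambda\ominus\square$ for a
box of content $k-1$. A \emph{walk} is a chain of such steps, and its letters form its
word. The walks starting at $\emp$ are the multi-up-down-tableaux of \cite{NS}.

Let $N_{\lambda\mu}(W)$ be the number of walks from $\lambda$ to $\mu$ with word $W$. We
call $W$ \emph{closed} if $N_{\emp\emp}(W)\ne0$. We call it \emph{standard} if it is the
word of a walk from $\emp$ that only adds boxes. The standard word $W^\lambda$ lists the
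contents of $\lambda^\ell,\dots,\lambda^1$ row by row.

We also view $\lambda$ as a set of particles at the sites $\delta_m+\lambda^m_r+1-r$ for
$r\ge1$. Then $\emp$ occupies the sites $\delta_m+\Z_{\le0}$. A step with letter $k$ moves
a particle from $k$ to an empty neighbouring site, to the right if a box is added and to
the left otherwise.

\begin{lem}\label{standard}
\textup{(a)} If $Xi$ is standard, then $Xii$ and $X(i\pm1)$ are not.

\textup{(b)} Swaps turn any nonstandard word into one that contains $ii$ or $i(i\pm1)i$,
or does not begin with a charge.
\end{lem}
\begin{proof}
(a) A box of content $i$ is addable exactly if site $i$ is occupied and site $i+1$ is
empty. This cannot hold for two consecutive values of $i$, and it fails once the box is
added.

(b) Let $Xi$ be the shortest nonstandard prefix. Suppose $i$ occurs in $X$, and let
$\square$ be the box of its last occurrence. Any later letter $i\pm1$ of $X$ belongs to
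the right or lower neighbour of $\square$. These are not both present, since otherwise a
box of content $i$ would be addable. Moving the two letters $i$ towards each other
therefore gives $ii$ or $i(i\pm1)i$. Now suppose $i$ does not occur in $X$. As no box of
content $i$ is addable, $i$ is not a charge and neither of $i\pm1$ occurs in $X$. So $i$
can be moved to the front.
\end{proof}

\begin{lem}\label{TL}
The number $N_{\lambda\mu}(W)$ is zero if $W$ contains $ii$. It is unchanged by swaps and
by replacing $i(i\pm1)i$ with $i$.
\end{lem}
\begin{proof}
After a step $i$ the site $i$ is empty. Two moves with distant letters are possible, in
either order, exactly if both sources are occupied and the targets are distinct and
empty. In a walk with word $iji$, where $j=i\pm1$, the middle step must go from $j$ to
$i$. If site $j$ is initially empty, the first two steps cancel. Otherwise the last two
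steps cancel. In both cases what remains is an arbitrary step with letter $i$.
\end{proof}

\subsection{Closed words and plane trees}
Give the letters of $W$ increasing heights in an interval $(0,H)$. For each $m$ we draw a
picture on a separate sphere $\mathbb R^2\cup\{\infty\}$, identifying $\delta_m+\Z$ with
$\Z$ so that $\delta_m=0$. Draw the vertical half-lines
\[
\{s\}\times(-\infty,H]\quad(s\le0),\qquad\qquad \{s\}\times[0,\infty)\quad(s>0),
\]
for $s$ in a sufficiently large finite range. For each letter $k\in\delta_m+\Z$ of $W$, cut
a small gap into line $k$ at the height of the letter. Through this gap draw a horizontal
\emph{bridge} from line $k-1$ to line $k+1$.

Bridges join lines of the same parity. So each class $p\in I/2\Z$ gives a plane graph
$\Gamma_p(W)$ whose edges are the bridges between the lines in $p$. Its vertices are the
bounded pieces of these lines and a \emph{root}, which consists of $\infty$ and the
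unbounded pieces. The two graphs on one sphere meet only at $\infty$.

\begin{prop}\label{trees}
We have $N_{\emp\emp}(W)=1$ if all $\Gamma_p(W)$ are trees, and $N_{\emp\emp}(W)=0$
otherwise.
\end{prop}
\begin{proof}
Given a walk from $\emp$ to $\emp$, orient each bridge in the direction of the move. A
particle stays on a piece until that piece ends. A bounded piece starts empty and ends
occupied, so it is the head of exactly one bridge. An unbounded piece starts occupied or
ends empty, so it is the head of none. Conversely, every orientation with these two
properties describes such a walk. A tree has exactly one such orientation, namely away
from the root.

Suppose such an orientation exists. Each $\Gamma_p(W)$ then has one edge fewer than it has
vertices, so it suffices to prove that it is connected. A component without the root has
as many edges as vertices, and hence contains a bounded simple closed curve. Among such
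curves, of either parity, take one enclosing the least area. It contains a bridge, and the
pieces above and below the gap of this bridge lie on opposite sides of the curve. One of
them is thus enclosed, and so is its whole component, which has the other parity. That
component misses the root and gives a curve of smaller area, a contradiction.
\end{proof}

\begin{defi}
A \emph{turn} is one of the three replacements
\[
\emp\longrightarrow(i+1)\,i\longrightarrow i\,(i+1)\longrightarrow\emp .
\]
\end{defi}

\begin{prop}[Exchange property]\label{exchange}
\textup{(a)} The words $XY$, $X(i+1)iY$ and $Xi(i+1)Y$ are not all closed.

\textup{(b)} Let $A\to A'$ and $B\to B'$ be turns, and suppose that $XAYBZ$ and $XA'YB'Z$
are closed. Then $XA'YBZ$ is closed if and only if $XAYB'Z$ is.
\end{prop}
\begin{proof}
Reserve the same interval of heights for the three words $\emp$, $(i+1)i$ and $i(i+1)$. For
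$p=i+1+2\Z$ the graphs then differ only in a rectangle between the lines $i-1$ and $i+1$:
\begin{center}
\begin{tikzpicture}[scale=.55,thick]
\foreach \s in {0,6,12}{
  \begin{scope}[xshift=\s cm]
  \draw (0,0)--(0,3);
  \node[left] at (0,1.5) {$u$};
  \node[right] at (2,0.1) {$v$};
  \node[right] at (2,2.9) {$w$};
  \end{scope}}
\draw (2,0)--(2,3);
\draw (8,0)--(8,.7) (8,1.3)--(8,3) (6,2)--(8,2);
\draw (14,0)--(14,1.7) (14,2.3)--(14,3) (12,1)--(14,1);
\node at (1,-.8) {$\emp$};
\node at (7,-.8) {$(i+1)\,i$};
\node at (13,-.8) {$i\,(i+1)$};
\end{tikzpicture}
\end{center}
Think of the rectangle as a triangle with corners $u,v,w$. The three words supply the sides
$vw$, $wu$ and $uv$, so a turn replaces a side by the next one counterclockwise. For
$p=i+2\Z$ the pictures are rotated by $180^\circ$ and the same holds. The other graphs do
not change.

(a) Deleting the side from a tree leaves two components. Two of the three corners lie in the
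same component, and the side joining them creates a cycle.

(b) We prove the statement for each $p$, with ``closed'' replaced by ``$\Gamma_p$ is a
tree''. It is clear if one of the turns leaves $\Gamma_p$ unchanged. Otherwise let $e,e'$ and
$f,f'$ be the sides given by $A,A'$ and $B,B'$. Deleting $e$ and $f$ from the tree
$\Gamma_p(XAYBZ)$ leaves a forest with three components. Adding one side of each triangle
gives a tree exactly if the two sides join two different pairs of distinct components.

Suppose that $\{e,f\}$, $\{e',f'\}$ and $\{e,f'\}$ give trees, but $\{e',f\}$ does not. We can
then number the components so that $e$ joins $C_1$ and $C_2$, both $e'$ and $f$ join $C_2$ and
$C_3$, and $f'$ joins $C_3$ and $C_1$. In counterclockwise order, the corners of the first
triangle lie in $C_1,C_2,C_3$ and those of the second in $C_2,C_3,C_1$. This is impossible:
three disjoint arcs joining two disjoint discs on a sphere, outside these discs, meet them in
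opposite cyclic orders. The converse follows by exchanging the two triangles.
\end{proof}

\section{The quantum electrical algebra and its Fock spaces}
We recall the objects to be categorified.

\begin{defi}
The $\Q(q)$-algebra $\el_q$ has generators $\cE_i$ for $i\in I$. The relations are
$\cE_i\cE_j=q^{b_{ij}}\cE_j\cE_i$ for distant $i,j$ and, with $[2]=q+q^{-1}$,
\begin{equation}\label{serre}
q^{\pm3}\cE_i^2\cE_{i\pm1}-[2]\,\cE_i\cE_{i\pm1}\cE_i+q^{\mp3}\cE_{i\pm1}\cE_i^2
=-q^{\epsilon}[2]\,\cE_i .
\end{equation}
Replacing $q$ by $q^{-1}$ defines $\el_{q^{-1}}$.
\end{defi}

Let $\square$ be an addable or removable box of $\lambda$ of content $k$, in row $r$ of
$\lambda^m$. The boxes in the lower rows of $\lambda^m$ have contents $j\le k-2$. Summing over
these boxes, we put
\[
d(\lambda,\square)=\sum b_{jk}
=4\sum_{s>r,\ \lambda^m_s\text{ odd}}(-1)^{k-\delta_m+s-1}.
\]

\begin{defi}
The \emph{Fock space} $\cF$ and the \emph{dual Fock space} $\cF^\circledast$ have
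$\Q(q)$-bases $v_\lambda$ and $v^\lambda$ indexed by multipartitions. The algebras $\el_q$ and
$\el_{q^{-1}}$ act on them from the right by
\begin{align}
v_\lambda\cE_k&=q^{d(\lambda,\square)}v_{\lambda\oplus\square}
+q^{\epsilon-d(\lambda,\square')}v_{\lambda\ominus\square'},\label{fock}\\
v^\lambda\cE_k&=q^{-d(\lambda,\square)}v^{\lambda\oplus\square}
+q^{d(\lambda,\square'')-\epsilon}v^{\lambda\ominus\square''}.\label{dualfock}
\end{align}
Here and below, $\square$ is the addable box of content $k$, and $\square',\square''$ are the
removable boxes of contents $k-1$ and $k+1$. A term is omitted if its box does not exist.
\end{defi}

\begin{rem}
These are the modules of \cite[\S\S2.6--2.7]{NS} written in the standard basis. There each
component of $v_\lambda$ is a $q$-wedge of the vectors $v_s$ over the occupied sites $s$, in
decreasing order. The generator $\cE_k$ replaces a factor $v_k$ by $v_{k+1}+q^\epsilon v_{k-1}$.
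Through the coproduct, a later factor in position $s$ contributes
$q^{4(-1)^{k-\delta_m+s-1}}$ if $\lambda^m_s$ is odd, and $1$ otherwise. This is \eqref{fock}.
On the dual space $\cE_k$ acts as the transpose of $q^{-\epsilon}\cE_{k+1}$, which is
\eqref{dualfock}. We do not need to know in advance that these formulas respect the relations.
\end{rem}

\section{The electric KLR category}
This section fixes the presentation and records what follows from bending strands.

\subsection{Generators and relations}
We use monoidal supercategories as in \cite{BE}, so two odd morphisms in disjoint positions
anticommute.

\begin{defi}
The \emph{electric KLR category} $\sR$ is the graded $\Bbbk$-linear strict monoidal
supercategory whose objects are the words in $I$. Its even generators are the dots
$x\colon i\to i$ of degree $2$ and the crossings $\psi\colon ij\to ji$ of degree $b_{ij}$. Its
odd generators are the caps $\Cp\colon i(i+1)\to\emp$ of degree $\epsilon$ and the cups
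$\Cu\colon\emp\to(i+1)i$ of degree $-\epsilon$. A subscript gives the position of the leftmost
strand involved, and we compose from right to left. The relations are
\begin{align}
\Cp_1x_1&=\Cp_1x_2&&\text{on }i(i+1),\tag{R1}\label{R1}\\
x_2\psi_1-\psi_1x_1&=\begin{cases}1&\text{if }j=i,\\ \Cu_1\Cp_1&\text{if }j=i+1,\\
0&\text{otherwise}\end{cases}&&\text{on }ij,\tag{R2}\label{R2}\\
\Cp_2\psi_1&=\Cp_1\psi_2&&\text{on }ij(i+1),\tag{R3}\label{R3}\\
-\Cp_1\Cu_2&=1=\Cp_2\Cu_1&&\text{on }i,\tag{R4}\label{R4}\\
\Cp_1\psi_1&=0&&\text{on }(i+1)i,\tag{R5}\label{R5}\\
\psi_1^2&=\begin{cases}0&\text{if }j=i,\\ \pm(x_2-x_1)&\text{if }j=i\pm1,\\
1&\text{otherwise}\end{cases}&&\text{on }ij,\tag{R6}\label{R6}\\
\psi_1\psi_2\psi_1-\psi_2\psi_1\psi_2&=\begin{cases}1+\Cu_2\Cp_1&\text{if }k=i=j-1,\\
-1+\Cu_1\Cp_2&\text{if }k=i=j+1,\\0&\text{otherwise}\end{cases}
&&\text{on }ijk.\tag{R7}\label{R7}
\end{align}
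The \emph{cyclotomic quotient} $\sR^\ell$ is the quotient by the right tensor ideal generated by
the dots on the charges and the identities of all other letters.
\end{defi}

By \eqref{R4}, bending the last strand, $f\mapsto(f\otimes1)(1_X\otimes\Cu)$, is an isomorphism
\begin{equation}\label{bend}
\Hom(Xk,Y)\cong\Hom(X,Y(k-1)),
\end{equation}
both in $\sR$ and in $\sR^\ell$. By iteration, $\Hom(XW^*,Y)\cong\Hom(X,YW)$.

\begin{lem}\label{bending}
\textup{(a)} We have $\psi_1\Cu_2=\pm\psi_2\Cu_1$ and $\psi_1\Cu_1=0$.

\textup{(b)} Given only \eqref{R3} and \eqref{R4}, the left side of \eqref{R7} on $ijk$ and the
left side of \eqref{R7} on $jk(i+1)$ generate the same tensor ideal.
\end{lem}
\begin{proof}
(a) Bending down both outer upper ends of $\psi_1\Cu_2$ and $\psi_2\Cu_1$ gives, up to sign, the
two sides of \eqref{R3}. Bending down the right end of $\psi_1\Cu_1$ gives
$\Cp_2\psi_1\Cu_1=\Cp_1\psi_2\Cu_1=\pm\Cp_1\psi_1\Cu_2=0$.

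(b) On $ijk(i+1)$ we have $\Cp_3\psi_2\psi_1=\Cp_1\psi_2\psi_3$ by \eqref{R3}. Hence
\[
\Cp_3(\psi_1\psi_2\psi_1-\psi_2\psi_1\psi_2)=\Cp_1(\psi_3\psi_2\psi_3-\psi_2\psi_3\psi_2),
\]
and either cap can be removed by \eqref{R4}.
\end{proof}

\begin{rem}
We have stated \eqref{R7} as in \cite{NS}. Its last case includes the word $i(i+1)(i+2)$, so by
Lemma~\ref{bending}(b) the right sides of the first two cases vanish in $\sR$. One may prefer to
exclude this word from the last case. Everything below holds for both readings. Neither
Proposition~\ref{Phi} nor Proposition~\ref{dots} uses that instance of the relation, and the
latter implies, by Lemma~\ref{bending}(b), that it holds in $\sR^\ell$ anyway.
\end{rem}

\subsection{Projective modules and Grothendieck groups}
Modules are graded. The parity of a morphism is half the difference between the lengths of its
source and target. As in \cite{NS}, odd isomorphisms count as isomorphisms, so we suppress
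parities of modules. Put $P_W=\Hom(W,-)$ and ${}_WP=\Hom(-,W)$, with a superscript $\ell$ for
$\sR^\ell$. A morphism $X\to Y$ of degree $d$ induces a map $P_Y\langle d\rangle\to P_X$ of degree
zero. By $K_0$ we mean the split Grothendieck group of finitely generated projective modules, with
$q=\langle1\rangle$ and scalars extended to $\Q(q)$.

Induction along horizontal concatenation defines right exact products with
$P_X\cdot P_Y=P_{XY}$ and $P^\ell_X\cdot P_Y=P^\ell_{XY}$. They make $K_0(\sR\lproj)$ an algebra
and $K_0(\sR^\ell\lproj)$ a right module over it. The same applies to right modules.

\begin{prop}\label{Phi}
There are algebra homomorphisms
\[
\Phi\colon\el_q\to K_0(\sR\lproj),\quad\cE_i\mapsto[P_i],\qquad
\Phi'\colon\el_{q^{-1}}\to K_0(\rproj\sR),\quad\cE_i\mapsto[{}_iP].
\]
\end{prop}
The proof is a short calculation, given in Appendix~\ref{app}.

After multiplication by $(-1)^{\lfloor|X|/2\rfloor}$, the isomorphism \eqref{bend} is natural in
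$X$. By right exactness it extends from projective modules to all $\sR^\ell$-modules $M$. Ignoring
degrees, we get
\begin{equation}\label{res}
(M\cdot P_k)(Y)\cong M(Y(k-1)),\qquad\qquad (M\cdot P_{W^*})(\emp)\cong M(W),
\end{equation}
naturally in $M$. In particular the functors $-\cdot P_W$ are exact.

\section{Cyclotomic quotients}\label{sec:cyc}
In this section we prove the Branching Theorem. All morphisms are taken in $\sR^\ell$.

\subsection{The Branching Theorem}
\begin{defi}
Let $\Delta(W)$ be the quotient of $P^\ell_W$ by the span of the morphisms that factor through a
word shorter than $W$. The \emph{standard module} is $\Delta_\lambda=\Delta(W^\lambda)$. The right
standard module ${}^\lambda\!\Delta$ is the analogous quotient of ${}_{W^\lambda}P^\ell$.
\end{defi}

\begin{thm}[Branching Theorem]\label{branching}
For all $\lambda$ and $k$ there is a short exact sequence
\begin{equation}\label{ses}
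0\to\Delta_{\lambda\ominus\square'}\langle\epsilon-d(\lambda,\square')\rangle
\to\Delta_\lambda\cdot P_k\to\Delta_{\lambda\oplus\square}\langle d(\lambda,\square)\rangle\to0 .
\end{equation}
Moreover $\dim\Delta_\lambda(W)=N_{\lambda\emp}(W^*)$, and every morphism space of $\sR^\ell$ has
dimension at most one.
\end{thm}

We first construct \eqref{ses} without the left zero, then prove a lower bound for the spaces
$\Hom(W,\emp)$, and finally compare dimensions.

\subsection{The dots vanish}
\begin{prop}\label{dots}
In $\sR^\ell$ every dot is zero, every word containing $ii$ is zero, and every nonstandard word is
zero or isomorphic to a shorter word.
\end{prop}
\begin{proof}
Dots in position $1$ vanish by definition. Assume that they vanish in all positions $t\le n$. On a
word with $ii$ in positions $t,t+1$, where $t\le n$, relation \eqref{R2} gives $1=x_{t+1}\psi_t$.
Hence $\psi_t=x_{t+1}\psi_t^2=0$, and so $1=0$. Thus
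\begin{equation}\label{ii}
Zii=0\qquad\text{for }|Z|<n .
\end{equation}
Suppose a word of length at most $n$ contains $i(i\pm1)i$. Both triple crossings in \eqref{R7} then
factor through zero, so by \eqref{R4} a cap identifies the word with a shorter one. Distant crossings
are invertible by \eqref{R6}. Lemma~\ref{standard}(b) now shows that a nonstandard word of length at
most $n$ is zero or isomorphic to a shorter word.

It remains to show that $x_{n+1}=0$ on $Xj$ when $|X|=n$. If $X$ is not standard, this dot is zero or
conjugate to a dot in an earlier position. So let $X=Yi$ be standard. If $j=i$, use \eqref{ii}. If $j$
is distant from $i$, then $x_{n+1}=\psi_nx_n\psi_n=0$.

Let $j=i\pm1$ and $c=\min(i,j)$. By Lemma~\ref{standard}(a) the word $Yj$ is not standard. It is
therefore zero or isomorphic to a shorter word, and $Yjii=0$ by \eqref{ii}. By \eqref{bend}, the space
$\Hom(Yc(c+1),Y(c+1)c)$ is isomorphic to each of
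\[
\Hom\bigl(Yc,\;Y(c+1)cc\bigr)\qquad\text{and}\qquad\Hom\bigl(Yc(c+1)(c+1),\;Y(c+1)\bigr).
\]
One of these involves $Yjii$, so the space is zero. It contains one of the two factors of $\psi_n^2$
on $Yij$. Hence $x_{n+1}=x_n=0$ by \eqref{R6}.
\end{proof}

Consequently $\psi_t^2\in\{0,1\}$ and $\psi_t\psi_{t+1}\psi_t=\psi_{t+1}\psi_t\psi_{t+1}$ hold on every
word. Also $\Delta(W)=0$ if $W$ is not standard, and $\Delta(W)$ vanishes on the nonstandard words of
length $|W|$. If $\square$ is addable of content $k$, then moving the last letter to its place gives an
isomorphism
\begin{equation}\label{addbox}
W^\lambda k\longrightarrow W^{\lambda\oplus\square}\qquad\text{of degree }d(\lambda,\square),
\end{equation}
made of distant crossings. By induction, every nonzero word $W$ is isomorphic to some $W^\mu$ with
$|\mu|\le|W|$. So $\Delta_\lambda$ is the quotient of $P^\ell_{W^\lambda}$ by the images of the
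$P^\ell_{W^\mu}$ with $|\mu|<|\lambda|$, which is the standard module of \cite{NS}.

\subsection{The upper bound}
Suppose $r<s$ and the $s$-th letter of a word exceeds the $r$-th by one. Define the \emph{wide cap}
\[
\Cp_{r,s}=\Cp_{s-1}\psi_{s-2}\cdots\psi_r=\Cp_r\psi_{r+1}\cdots\psi_{s-1}.
\]
The two expressions agree by \eqref{R3}.

\begin{lem}[Straightening]\label{straight}
The kernel of $P^\ell_W\to\Delta(W)$ is generated by the wide caps on $W$. The space $\End(\emp)$ is
spanned by the identity.
\end{lem}
\begin{proof}
Let $U$ be the span of all composites of crossings and cups, identities included. We claim that for
$g=\psi_t$ or $g=\Cu_t$ the composite $\Cp_{r,s}g$ lies in $U$ or in some $U\Cp_{r',s'}$.
\begin{enumerate}
\item If $t+1<r$ or $t>s$, then $g$ commutes with the wide cap, up to sign and renumbering.
\item Let $t+1=r$. The first expression gives $\Cp_{r,s}\psi_t=\Cp_{r-1,s}$. The second expression and
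\eqref{R4} give $\Cp_{r,s}\Cu_t\in U$.
\item Let $t=r<s-1$. The first expression ends in $\psi_r$. Since $\psi_r^2\in\{0,1\}$ and
$\psi_r\Cu_r=0$, we get $0$ or $\Cp_{r+1,s}$.
\item The cases $t=s$ and $t=s-1>r$ are the mirror images of (2) and (3), with the two expressions
exchanged.
\item Let $t=r=s-1$. Then $\Cp_r\psi_r=0$, and $\Cp_r\Cu_r$ does not occur because the labels do not
match.
\item Let $r<t<s-1$. In the first expression, $g$ moves left until it meets $\psi_t\psi_{t-1}$. There we
use
\[
\psi_t\psi_{t-1}\psi_t=\psi_{t-1}\psi_t\psi_{t-1},\qquad
\psi_t\psi_{t-1}\Cu_t=\pm\psi_t^2\Cu_{t-1}\in\{0,\pm\Cu_{t-1}\}.
\]
The new generator passes the remaining factors. We get $\psi_{t-1}\Cp_{r,s}$, $0$ or
$\pm\Cu_{t-1}\Cp_{r,s-2}$.
\end{enumerate}
By induction on the number of factors, $\Cp_{r,s}U\subseteq U+\sum U\Cp_{r',s'}$.

Let $K\subseteq P^\ell_W$ be generated by the wide caps. The subspace $U1_W+K$ contains $1_W$. It is
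stable under crossings, cups and, as just shown, caps. Since dots vanish, it is all of $P^\ell_W$.
Elements of $U$ never shorten a word, so every morphism from $W$ to a shorter word lies in $K$. This
proves the first assertion, and the case $W=\emp$ gives the second.
\end{proof}

\begin{prop}\label{rightexact}
There is a sequence \eqref{ses} that is exact except possibly at its left term.
\end{prop}
\begin{proof}
Let $W=W^\lambda$ and $n=|\lambda|$. By Lemma~\ref{straight} and right exactness,
$\Delta_\lambda\cdot P_k$ is the quotient of $P^\ell_{Wk}$ by the wide caps $\Cp_{r,s}$ with $s\le n$.
It therefore surjects onto $\Delta(Wk)$, and the kernel is generated by the $\Cp_{r,n+1}$. The module
$\Delta(Wk)$ is zero if $Wk$ is not standard. Otherwise it is
$\Delta_{\lambda\oplus\square}\langle d(\lambda,\square)\rangle$ by \eqref{addbox}.

Under \eqref{res}, the element $\Cp_{r,n+1}$ becomes $\pm\psi_{n-1}\cdots\psi_r\in\Delta_\lambda$. This
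morphism moves the $r$-th letter of $W$, which is $k-1$, to the end. If one of its crossings is not
distant, consider the first such crossing. Its source is standard, because swaps preserve standard words.
By Lemma~\ref{standard}(a) its target is not standard, so the element is zero. If all the crossings are
distant, the $r$-th box has no right or lower neighbour in $\lambda$, so it is $\square'$.

The kernel is thus zero or generated by one wide cap $Wk\to W^{\lambda\ominus\square'}$, of degree
$\epsilon-d(\lambda,\square')$. By \eqref{res}, the module $\Delta_\lambda\cdot P_k$ vanishes on words of
length less than $n-1$. So the map from $P^\ell_{W^{\lambda\ominus\square'}}$ onto the kernel factors
through $\Delta_{\lambda\ominus\square'}$.
\end{proof}

\subsection{The lower bound}
\begin{prop}\label{lower}
If $W$ is closed, then $\Hom(W,\emp)\ne0$.
\end{prop}
\begin{proof}
We construct an ungraded module $M$ with $M(W)=\Bbbk$ if $W$ is closed and $M(W)=0$ otherwise. Choose
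$\pi\colon I\to\Z/2$ with $\pi(i+1)=\pi(i)+1$, and extend it additively to words. If the source and target
of $1_X\otimes g\otimes1_Y$ are closed, let it act by
\[
\begin{cases}
(-1)^{\pi(i)\pi(j)}&\text{if $g$ is a crossing on $ij$ and }j\notin\{i,i+1\},\\
(-1)^{\pi(X)}&\text{if $g$ is a cap},\\
(-1)^{\pi(X)+\pi(i+1)}&\text{if $g$ is the cup }\emp\to(i+1)i,\\
0&\text{if $g$ is a dot or a crossing on $ii$ or $i(i+1)$.}
\end{cases}
\]
Call the generators in the first three lines \emph{active}. They are exactly the swaps and the turns. A
composite of active generators acts by the product of its signs if all the words along it are closed. Every
other composite acts by zero.

The signs alone satisfy the super interchange law, because a cup or cap changes $\pi$ by one. They satisfy
\eqref{R3} because $\pi(i)\pi(j)+\pi(j)=\pi(j)\pi(i+1)$. They also satisfy \eqref{R4}, the distant case of
\eqref{R6}, and $\psi_1\psi_2\psi_1=\psi_2\psi_1\psi_2$. We now check each relation, with arbitrary words on
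its left and right. We may assume that its source and target are closed, and we use Lemma~\ref{TL} freely.

\emph{The interchange law.} It is clear if one of the generators is inactive or a swap. For two turns it is
Proposition~\ref{exchange}(b).

\emph{Relations \eqref{R1}, \eqref{R2} and \eqref{R5}.} All terms act by zero. Indeed, a word containing $ii$
is not closed, while $\Cu_1\Cp_1$ and $\Cp_1\psi_1$ each visit all three words of
Proposition~\ref{exchange}(a).

\emph{Relations \eqref{R4} and \eqref{R6}.} In \eqref{R4} and in the distant case of \eqref{R6}, the middle
word is closed. In the other cases of \eqref{R6} every term has an inactive factor.

\emph{Relation \eqref{R3}.} Since the source is closed, $j\notin\{i,i+1\}$, so both crossings are active. The
middle words are $j\,i(i+1)$ and $i(i+1)\,j$. If $j$ is distant from $i$ and $i+1$, both are closed. If $j=i-1$
or $j=i+2$, the moves of Lemma~\ref{TL} reduce $i(i+1)\,j\,i(i+1)$ to the source $ij(i+1)$. Apply
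Proposition~\ref{exchange}(b) to the two turns that delete the factors $i(i+1)$. It shows that one middle word
is closed if and only if the other is.

\emph{Relation \eqref{R7}.} In the first two cases both triple crossings contain a crossing on $ii$. The right
side is zero too, since $\Cu_2\Cp_1$ and $\Cu_1\Cp_2$ act by the same scalars as $\Cp_1\Cu_2=-1$ and
$\Cp_2\Cu_1=1$. In the last case each term consists of crossings on $ij$, $ik$ and $jk$, and we may assume that
all three are active. If at most one is a turn, every word on the way differs by swaps from the source or the
target, and is closed. The only word left is $i(i-1)(i-2)$. Lemma~\ref{bending}(b) reduces it to
$(i-1)(i-2)(i+1)$, which has just one turn.

Finally, dots act by zero and a nonempty closed word begins with a charge. So $M$ is an $\sR^\ell$-module.

Now let $W\ne\emp$ be closed, and consider the first step of its walk that removes a box, say of content $i$.
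The boxes added since this box was added have contents distant from $i$, or else it would not be removable.
Swaps therefore turn $W$ into $Xi(i+1)Y$, and omitting the two steps shows that $XY$ is closed. These swaps and
the cap act on $M$ by signs. By induction on length, some morphism $W\to\emp$ acts by a sign, and so is nonzero.
\end{proof}

\subsection{Proof of the Branching Theorem}
Put $m_\lambda(W)=\dim(\Delta_\lambda\cdot P_W)(\emp)$. By Lemma~\ref{straight} and the definition of
$\Delta_\lambda$, we have $m_\lambda(\emp)\le N_{\lambda\emp}(\emp)$. Apply the exact functor $-\cdot P_W$ to
Proposition~\ref{rightexact} and evaluate at $\emp$. By induction on length,
\begin{equation}\label{count}
m_\lambda(kW)\le\sum_{\lambda\xrightarrow{k}\mu}m_\mu(W)
\le\sum_{\lambda\xrightarrow{k}\mu}N_{\mu\emp}(W)=N_{\lambda\emp}(kW).
\end{equation}
For $\lambda=\emp$ we have $m_\emp(W)=\dim\Hom(W,\emp)$. This equals $N_{\emp\emp}(W)$ by \eqref{count} and
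Propositions~\ref{trees} and~\ref{lower}.

If $m_\lambda=N_{\lambda\emp}$ on all words, then \eqref{count} consists of equalities. Hence
$m_\mu=N_{\mu\emp}$ for every $\mu$ one step from $\lambda$. By induction on $|\lambda|$, equality always holds
in \eqref{count}. In view of \eqref{res}, this says that the first map in \eqref{ses} is injective on every word,
and that $\dim\Delta_\lambda(W)=N_{\lambda\emp}(W^*)$. Lastly, $\Hom(X,Y)\cong\Hom(XY^*,\emp)$ has dimension at
most one by Proposition~\ref{trees}.\qed

\section{Categorification Theorems}
It remains to pass to Grothendieck groups. A module with a finite resolution by finitely generated projectives
has a class in $K_0$, the alternating sum of the terms. This class is additive on short exact sequences.

\subsection{The Fock space}
\begin{thm}[Fock space categorification]\label{main}
Each $\Delta_\lambda$ has a finite resolution by finitely generated projectives. The $\Q(q)$-linear map
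\[
\Psi\colon\cF\to K_0(\sR^\ell\lproj),\qquad v_\lambda\mapsto[\Delta_\lambda],
\]
is an isomorphism, and $\Psi(vu)=\Psi(v)\Phi(u)$ for all $v\in\cF$ and $u\in\el_q$.
\end{thm}
\begin{proof}
The module $\Delta_\emp=P^\ell_\emp$ is projective, and $-\cdot P_k$ is exact and preserves projectives. So
\eqref{ses} gives the resolutions by induction on $|\lambda|$. Taking classes in \eqref{ses} gives exactly
\eqref{fock}, that is, $\Psi(v_\lambda\cE_k)=\Psi(v_\lambda)[P_k]$. The $\cE_k$ generate $\el_q$, so the last
assertion follows from Proposition~\ref{Phi}.

Each $P^\ell_W$ is zero or has endomorphism ring $\Bbbk$. By Krull--Schmidt, the classes
$[P^\ell_W]=[\Delta_\emp][P_W]$ span $K_0$. Hence $\Psi$ is surjective.

The graded dimension at $W^\mu$ is a linear form on $K_0$, and it takes the value
$\dim_q\Delta_\lambda(W^\mu)$ on $[\Delta_\lambda]$. Let $|\mu|\le|\lambda|$. A walk from $\lambda$ to $\emp$ with
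word $(W^\mu)^*$ can only remove boxes, and one exists exactly if $\mu=\lambda$. So by Theorem~\ref{branching}
these values form a triangular matrix with nonzero diagonal. Hence $\Psi$ is injective.
\end{proof}

\subsection{The dual Fock space}
\begin{thm}[Dual Fock space categorification]\label{maindual}
Each ${}^\lambda\!\Delta$ has a finite resolution by finitely generated projectives. The $\Q(q)$-linear map
\[
\Psi'\colon\cF^\circledast\to K_0(\rproj\sR^\ell),\qquad v^\lambda\mapsto[{}^\lambda\!\Delta],
\]
is an isomorphism, and $\Psi'(vu)=\Psi'(v)\Phi'(u)$ for all $v\in\cF^\circledast$ and $u\in\el_{q^{-1}}$.
\end{thm}
\begin{proof}
By \eqref{bend} we have $(M\cdot{}_kP)(Y)\cong M(Y(k+1))$ for right modules $M$. The relations used in
Lemma~\ref{straight} also hold upside down, up to sign, by Lemma~\ref{bending}(a). So that lemma and
Proposition~\ref{rightexact} hold for right modules, with wide cups in place of wide caps. The surviving wide cup
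is now the composite
\[
W^{\lambda\ominus\square''}\longrightarrow W^{\lambda\ominus\square''}(k+1)\,k\longrightarrow W^\lambda k
\]
of a cup and \eqref{addbox}, and it has degree $d(\lambda,\square'')-\epsilon$. We obtain an exact sequence
\[
{}^{\lambda\ominus\square''}\!\Delta\langle d(\lambda,\square'')-\epsilon\rangle\to{}^\lambda\!\Delta\cdot{}_kP
\to{}^{\lambda\oplus\square}\!\Delta\langle-d(\lambda,\square)\rangle\to0 .
\]
The analogue of \eqref{count} involves walks in which the letter $k$ adds a box of content $k$ or removes one of
content $k+1$. Read backwards, such a walk with word $W$ is an ordinary walk with word $W^*$. The resulting bound
for $\lambda=\emp$ is $\dim\Hom(\emp,W)\le N_{\emp\emp}(W^*)$. It is sharp, because
$\Hom(\emp,W)\cong\Hom(W^*,\emp)$.

As before, the first map in the sequence is therefore injective, and
$\dim{}^\lambda\!\Delta(W)=N_{\emp\lambda}(W)$. Taking classes gives \eqref{dualfock}, and the proof of
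Theorem~\ref{main} applies unchanged.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{Phi}}\label{app}
We work in $\sR$. For distant $i,j$ the crossing gives $P_{ij}\cong P_{ji}\langle b_{ij}\rangle$, so we only have to
check \eqref{serre}.

On $ii$, relations \eqref{R2} and \eqref{R6} give $\psi x_2\psi=\psi=-\psi x_1\psi$. Hence $D=P_{ii}\psi$ is
generated by the idempotent $x_2\psi$, and is projective. The identity $f=fx_2\psi-f\psi x_1$ shows that the
surjection $P_{ii}\to D\langle2\rangle$, $f\mapsto f\psi$, has kernel $D$. Thus $[P_{ii}]=q[2][D]$.

Let $j=i\pm1$. By \eqref{R6} and the identities above,
\begin{equation}\label{idem}
\psi_2\psi_1^2\psi_2=\pm\psi_2\ \text{ on }jii,\qquad\qquad\psi_1\psi_2^2\psi_1=\mp\psi_1\ \text{ on }iij .
\end{equation}
So $e=\pm\psi_1\psi_2\psi_1$ and $e'=\mp\psi_2\psi_1\psi_2$ are idempotents on $iji$. By \eqref{R7}, the element
$e''=1-e-e'$ is $-\Cu_2\Cp_1$ or $\Cu_1\Cp_2$. By \eqref{R4} it is an idempotent with
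$P_{iji}e''\cong P_i\langle\epsilon\rangle$. The braid relation on $iij$ gives
$ee'=-\psi_1\psi_2^2\psi_1\psi_2^2=0$, as the left factor $\psi_2^2$ acts on $jii$. Since $e+e'$ is idempotent,
also $e'e=0$. The three idempotents are therefore orthogonal.

By \eqref{idem}, precomposition with $\psi_1\colon iji\to jii$ maps $P_j\cdot D=P_{jii}\psi_2$ injectively onto
$P_{iji}\psi_2\psi_1=P_{iji}e$. In the same way, precomposition with $\psi_2$ identifies $D\cdot P_j$ with
$P_{iji}e'$. These two crossings have degrees $b_{ij}=1\mp3$ and $b_{ji}=1\pm3$. Hence
\[
[P_{iji}]=q^{1\mp3}[P_j][D]+q^{1\pm3}[D][P_j]+q^\epsilon[P_i],
\]
and multiplication by $[2]$ gives \eqref{serre}. This defines $\Phi$.

Taking the graded dual with values in $\sR$ sends $P_W\langle d\rangle$ to ${}_WP\langle-d\rangle$ and respects
products. It turns the relations just proved into those of $\el_{q^{-1}}$, which defines $\Phi'$.\qed

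\end{document}
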